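\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\sW}{\mathsf W}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Sym}{Sym}
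\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}

\title{Chain Integrals on Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Lian, Yau and Zhu proved that the local solutions of the tautological system of a smooth toric variety are chain integrals, and asked for which other varieties this holds. We treat all projective spherical varieties, with arbitrary singularities, and all connected symmetry groups that contain a Borel subgroup. At every point, the chain integral map identifies the middle relative homology with the space of solutions that satisfy one further equation. This equation comes from an invariant differential operator, and it is vacuous in the toric case. For the Borel subgroup and for the full reductive group, we give necessary and sufficient conditions for it to be redundant in all Veronese embeddings. It is not always redundant: we exhibit a Gorenstein Fano sixfold whose tautological system has periods of quartic surfaces as extra solutions, even when all infinitesimal automorphisms are used.
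\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

We work over $\C$, and homology has complex coefficients. Let $G$ be a connected reductive group with Borel subgroup $B$, maximal torus $T\subset B$ and Weyl group $\sW$. Let $\rho$ be half the sum of the positive roots. Let $V$ be a finite-dimensional $G$-module and let
\[X\subset\bP=\bP(V)\]
be a closed irreducible $G$-stable subvariety of dimension $n$. We assume that $X$ is \emph{spherical}, meaning that $B$ has an open orbit in $X$. Then $B$ has finitely many orbits. We do not assume that $X$ is normal. Our general reference for spherical varieties is \cite{Tim}.

Write $\omega_X$ for the direct image of the canonical sheaf of a resolution of $X$. For normal $X$ this is the usual canonical sheaf. Fix a nonzero $G$-submodule $W^\vee\subset\Gamma(X,\omega_X(1))$. We write $f_a$ and $g_b$ for the sections given by $a\in V^\vee$ and $b\in W^\vee$, and we put $Y_a=\{f_a=0\}$ and $U_a=X-Y_a$. Let $R$ be the homogeneous coordinate ring of $X$. The graded module $F=R\cdot W^\vee=\bigoplus_{k\ge1}F_k$ defines a subsheaf $\cF\subset\omega_X$.

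The symmetry group will be any connected linear algebraic group $Q\supset B$ that acts linearly on $V$, extending the action of $B$, and preserves $X$ and $W^\vee$. Examples are $B$, $G$ and the parabolic subgroups between them. Let $X_Q$ be the open $Q$-orbit, and let $\cup D$ be the union of the $Q$-stable prime divisors. The \emph{tautological system} $\tau^Q$ consists of the following equations for a function $\phi(a,b)$ that is linear in $b$:
\begin{enumerate}
\item[($\tau$1)] $\sum_ip_i(\partial_a)\phi(a,b_i)=0$ whenever $p_i\in\Sym V^\vee$ and $\sum_ip_ig_{b_i}=0$ in $F$;
\item[($\tau$2)] $(\sum_ia_i\partial_{a_i}+1)\phi=0$;
\item[($\tau$3)] $\phi$ is killed by the vector fields through which $\fq$ acts on $V^\vee\times W^\vee$.
\end{enumerate}
Let $\Sol_a(\tau^Q)$ be the space of solutions that are holomorphic near $a$. The Calabi--Yau case is $\cO_X(1)=\omega_X^{-1}$, $W^\vee=\C\Omega$. Hyperplane sections of general type lead to larger $W^\vee$.

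These systems were introduced by Lian, Song and Yau \cite{LSY,LY} to govern period integrals. On a flag variety with $Q=G$, every solution is an integral over a cycle in $U_a$ \cite{BHLSY,HLZ}; see \cite{GRSSW,GRSW} for the present state of the homogeneous case. Huang, Lian, Yau and Zhu \cite{HLYZ} allowed the cycles to have boundary, and obtained the \emph{chain integral map}
\begin{equation}\label{chain}
H_n(U_a,U_a\cap(\cup D))\longrightarrow\Sol_a(\tau^Q),\qquad C\longmapsto\int_C\frac{g_b}{f_a}.
\end{equation}
Their main theorem says that \eqref{chain} is bijective for all $a$ when $X$ is a smooth toric variety and $Q=T$. They also treated larger groups on toric varieties and parabolic subgroups on $G/B$, and they asked when \eqref{chain} is bijective in general \cite[Question 2.2]{HLYZ}. Lee and Zhang \cite{LZ1,LZ2}, building on a theorem of Reichelt \cite{Rei}, extended the toric result to singular varieties, to complete intersections and to certain twists.

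In this paper we determine the image of \eqref{chain} for every spherical $X$ and every $Q$. By a theorem of Knop \cite{Kn3}, the invariant differential operators $\Delta$ on the cone over $X_G$ correspond to the polynomials $c_\Delta$ on an affine space $\rho+\fa^*$ that are invariant under the little Weyl group $\sW_X$. Each $\Delta$ gives an explicit operator $\Delta^\vee$ in the variables $(a,b)$, which we call a Capelli operator. Consider the finite set
\[\Xi=\sW\rho\cap(\rho+\fa^*),\]
and choose $\Delta$ so that the zeros of $c_\Delta$ in $\Xi$ are exactly the points of $\sW_X\rho$. Our main result, Theorem \ref{main}, says that for every $a$ the chain integral map is an isomorphism
\[H_n(U_a,U_a\cap(\cup D))\ \xrightarrow{\ \sim\ }\ \{\phi\in\Sol_a(\tau^Q):\Delta^\vee\phi=0\}.\]
For toric varieties and flag varieties $\Xi=\{\rho\}$, so we may take $\Delta=0$, and we recover the results of \cite{HLYZ} quoted above. We then return to the question of \cite{HLYZ} for the unmodified system. Theorem \ref{criterion} shows that, for $Q=B$, the map \eqref{chain} is bijective at all points and in all Veronese embeddings if and only if $\Xi=\sW_X\rho$. It also gives a necessary and sufficient condition for $Q=G$, in terms of one finite-dimensional linear map for each orbit.

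The paper is organized as follows. In \S\ref{map} we express \eqref{chain} through a morphism of $\cD$-modules. In \S\ref{capelli} we construct the Capelli operators and show that they kill chain integrals. The main theorem is proved in \S\ref{spherical}, by one argument for the $G$-stable boundary and another for the $B$-stable divisors inside $X_G$. The criteria are in \S\ref{drop}. In \S\ref{remarks} we give the Fano example and say what remains open.

\section{The chain integral map}\label{map}

We start with a form of the coinvariant description of solutions given in \cite{BHLSY,HLZ}. To a linear functional $\ell$ on $\cF(U_a)$ we attach the formal power series in $t\in V^\vee$
\[\phi_\ell(a+t,b)=\ell\Big(\frac{g_b}{f_{a+t}}\Big):=\sum_{k\ge0}(-1)^k\,\ell\Big(\frac{f_t^kg_b}{f_a^{k+1}}\Big).\]

\begin{lem}\label{formal}
The map $\ell\mapsto\phi_\ell$ is a bijection from $\cF(U_a)^*$ onto the space of formal solutions of $(\tau1)$ and $(\tau2)$ at $a$. The series $\phi_\ell$ satisfies $(\tau3)$ if and only if $\ell\circ\Lie_\xi=0$ for all $\xi\in\fq$.
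\end{lem}

\begin{proof}
A formal solution of ($\tau$1) can be written uniquely as $\sum_k(-1)^k\ell_k(f_t^kg_b)$ with $\ell_k\in F_{k+1}^*$. The part of ($\tau$2) of degree $k$ in $t$ says that $\ell_k(\eta)=\ell_{k+1}(f_a\eta)$ for all $\eta\in F_{k+1}$. Such a sequence is a functional on $\varinjlim(F_k,f_a)=\cF(U_a)$. Since $g_b/f_a$ depends equivariantly on $(a,b)$, the vector field of $\xi$ sends $\phi_\ell$ to $\pm\phi_{\ell\circ\Lie_\xi}$.
\end{proof}

All formal solutions of $\tau^Q$ converge. Indeed, its Fourier transform is equivariant up to a character under $Q\times\Gm$, with finitely many orbits in its support. So $\tau^Q$ is regular holonomic \cite{Hot,LSY}, and \cite{KK} applies. We need this only for the statements that \eqref{chain} is \emph{not} surjective.

Next we make sense of \eqref{chain} on a singular variety. We have
\[H_n(U_a,U_a\cap(\cup D))=H_n(U_a,U_a-X_Q).\]
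This follows from the exact sequence of the triple, because the other components of $U_a-X_Q$ are affine of dimension at most $n-2$, and an affine variety has no homology above its dimension. Let $\pi:\tilde X\to X$ be a $Q$-equivariant resolution which is an isomorphism over $X_Q$, such that $E=\tilde X-X_Q$ is a normal crossing divisor. Put $\tilde U_a=\pi^{-1}(U_a)$. By excision the group above is $H_n(\tilde U_a,\tilde U_a\cap E)$. Sections of $\cF$ are holomorphic top forms on $\tilde U_a$, and we integrate them there. The result does not depend on $\pi$.

We use right $\cD$-modules on $\bP$, and the formalism of induced modules \cite{Sai}. Put $\cF_\cD=\cF\otimes_{\cO_\bP}\cD_\bP$. Differential operators on $\cF$ act on $\cF_\cD$ by $\cD$-linear endomorphisms, compatibly with direct images. For an affine open $U\subset\bP$ let
\[\sH_U(N)=\Gamma(U,N)\otimes_{\cD(U)}\cO(U)=\mathbb H^0(U,\mathrm{DR}\,N).\]
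This functor is right exact, and $\sH_U(\cF_\cD)=\cF(U)$. We write $\sH_a$ when $U$ is the complement of the hyperplane $a$. Define
\[M_Q=\cF_\cD\Big/\sum_{\xi\in\fq}\Lie_\xi\cF_\cD,\qquad J_Q=\mathcal H^0j_!\,\omega_{X_Q},\]
where $j:X_Q\to\bP$ is the inclusion. The characteristic variety of $M_Q$ lies in the union of the conormal bundles of the orbits in $X$, so $M_Q$ is holonomic. By Lemma \ref{formal}, the formal solutions of $\tau^Q$ at $a$ form the dual space of $\sH_a(M_Q)$.

On $X_Q$ the algebra $\fq$ spans the tangent bundle, so away from $X-X_Q$ the module $M_Q$ is the direct image of $\omega_{X_Q}$. Since $j_!$ is right $t$-exact, adjunction gives a morphism $\iota:J_Q\to M_Q$. The module $J_Q$ has no nonzero quotient supported on $X-X_Q$. Hence
\[K_Q:=\operatorname{coker}\iota\]
is the largest quotient of $M_Q$ supported on $X-X_Q$.

\begin{prop}\label{split}
We have $\sH_a(J_Q)=H^n(U_a,U_a-X_Q)$. There is a morphism $\epsilon:M_Q\to J_Q$ with $\epsilon\iota=\mathrm{id}$, such that $\sH_a(\epsilon)$ is dual to \eqref{chain}. In particular, \eqref{chain} is well defined and injective, and its cokernel is dual to $\sH_a(K_Q)$.
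\end{prop}

\begin{proof}
The complex $j_!\omega_{X_Q}$ lies in degrees $\le0$, and de Rham cohomology on an affine variety is right $t$-exact. So $\sH_a(J_Q)=H^n(U_a,j_!\C)$, which is the first claim.

Let $\tilde j:X_Q\to\tilde X$ be the inclusion. The complex of $\cD$-modules induced by $\Omega^\bullet_{\tilde X}(\log E)(-E)[n]$ is a resolution of $\tilde j_!\omega_{X_Q}$. Locally it is the Koszul complex of the vector fields $z_i\partial_i$ and $\partial_k$, where $E=\{\prod z_i=0\}$; compare \cite[\S3]{HLYZ}. Its last term gives a map $\omega_{\tilde X}\otimes\cD\to\tilde j_!\omega_{X_Q}$. By Cartan's formula this map kills the image of $\Lie_\xi$ for each vector field $\xi$ tangent to $E$, and so for each $\xi\in\fq$.

Take $\mathcal H^0$ of the direct image to $\bP$ and restrict to $\cF_\cD\subset\omega_X\otimes\cD_\bP$. This defines $\epsilon$. The endomorphism $\epsilon\iota$ is the identity along $X_Q$, hence everywhere by adjunction. By construction, $\sH_a(\epsilon)$ sends a top form to its class in
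\[\mathbb H^n(\tilde U_a,\Omega^\bullet(\log E)(-E))=H^n(\tilde U_a,\tilde U_a\cap E).\]
This class pairs with relative cycles by integration. Finally, if $\ell=\int_C$, then $\phi_\ell$ is the Taylor series of the chain integral, which converges because $C$ is compact.
\end{proof}

\section{Capelli equations for chain integrals}\label{capelli}

A hat on a subgroup of $G$ denotes its product with the group $\Gm$ of homotheties. Let $\hat O\subset V-\{0\}$ be the cone over $X_G$. It is a quasi-affine spherical $\hat G$-orbit. Let $\Lambda$ be the lattice of weights of $\hat B$-semi-invariant rational functions on $\hat O$, and let $h_\lambda$ be such a function of weight $\lambda$. Put $\fa^*=\Lambda\otimes\C\subset\hat\ft^*$ and $r=\dim\fa^*$. Let $\Phi$ denote the moment map of a cotangent bundle, and let
\[\cZ=\Gamma(\hat O,\cD_{\hat O})^{\hat G}.\]
We use the following known results.

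\begin{enumerate}
\item[(K1)] \cite{Kn3} For $\Delta\in\cZ$ we have $\Delta h_\lambda=c_\Delta(\rho+\lambda)h_\lambda$, and $\Delta\mapsto c_\Delta$ is an isomorphism of filtered algebras $\cZ\simeq\C[\rho+\fa^*]^{\sW_X}$. The little Weyl group $\sW_X$ acts on $\rho+\fa^*$ through elements of $\sW$. Moreover $\gr\cZ=\C[T^*\hat O]^{\hat G}$.

\item[(K2)] \cite{Kn1} The resulting map $\Psi:T^*\hat O\to\fa^*/\sW_X$ is flat, and its general fibers are irreducible.

\item[(K3)] \cite{Bri,Kn2} The group $\sW_X$ is a reflection group on $\fa^*$, with a system $\Sigma$ of simple roots, each a nonnegative combination of positive roots of $G$. The invariant valuations $v$, viewed as linear forms by $v(\lambda)=v(h_\lambda)$, form the cone defined by $v(\sigma)\le0$ for $\sigma\in\Sigma$.

\item[(K4)] (Local structure theorem \cite{Kn2,Tim}.) Let $h$ be a $\hat B$-semi-invariant polynomial on $V$ of weight $\mu$. Let $P=P^uL\subset G$ be the stabilizer of the line $\C h$, so that $L$ is the centralizer of $\mu$. Then $\{h\ne0\}\simeq P^u\times\hat S$, where $\hat S$ is defined by $\Phi(d\log h)=\mu$. If a $\hat G$-stable closed subvariety meets $\{h\neq0\}$ in a single $\hat B$-orbit, then it meets $\hat S$ in a single $\hat L$-orbit, which is a torus with trivial action of $[L,L]$.
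\end{enumerate}

Fix a semi-invariant $h=h_\mu\in R$ whose nonvanishing locus in $X$ is $X_B$. By (K4) the open $\hat B$-orbit in $\hat O$ is $P^u\times A$, with $A$ a torus of dimension $r$. Let $\omega_B$ be the product of invariant top forms on the two factors. It is semi-invariant, and it has a simple pole along every $\hat G$-stable prime divisor of every normal embedding of $\hat O$ \cite{GH}.

Put $\fm=\{\Delta\in\cZ:c_\Delta(\rho)=0\}$. These are the invariant operators that kill constants. Each $\Delta\in\cZ$ acts on functions of degree zero, and so induces an operator on $X_G$, which we denote by the same letter.

The transpose $\Delta^t$ acts on top forms. We identify sections of $\omega_{X_G}(k)$ with top forms of degree $k$ on $\hat O$. The $\hat G$-module $\Gamma(\hat O,\omega_{\hat O})$ is multiplicity free, with highest weight vectors of the form $h_\nu\omega_B$. So $\Delta^t$ is a scalar on each simple summand. The scalar is given by
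\begin{equation}\label{eigen}
\Delta^t(h_\nu\omega_B)=c_\Delta(\rho-\nu)\,h_\nu\omega_B.
\end{equation}
To see this, write $\Delta=\Delta_0+\sum\Delta_i\theta_i$ on $P^u\times A$. Here the $\theta_i$ are left-invariant vector fields on $P^u$, the $\Delta_i$ are $P^u$-invariant, and $\Delta_0$ is the operator on $A$ with $\Delta_0h_\lambda=c_\Delta(\rho+\lambda)h_\lambda$. Since $P^u$ is unimodular, $\theta_i^t$ kills all $P^u$-invariant top forms. On $A$, transposition replaces $\lambda$ by $-\lambda$. This proves \eqref{eigen}.

If $\delta$ is a differential operator of order at most $d$, then $(\operatorname{ad}f)^{d+1}\delta=0$ for every function $f$. Applying this to $\eta/f$ gives
\begin{equation}\label{fraction}
\delta\Big(\frac\eta f\Big)=\sum_{k=0}^d(-1)^k\binom{d+1}{k+1}\frac{\delta(f^k\eta)}{f^{k+1}}.
\end{equation}
Now $\Delta^t$ preserves the $\hat G$-submodule $F$, so by \eqref{fraction} it preserves the sheaf $\cF$. Write
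\[\Delta^t(f_a^kg_b)=\sum_i\gamma_{ik}(a,b)\,p_{ik}\,g_{b_{ik}},\qquad p_{ik}\in\Sym^kV^\vee,\]
with polynomials $\gamma_{ik}$ of bidegree $(k,1)$. For $\Delta$ of order at most $d$, define the \emph{Capelli operator}
\[(\Delta^\vee\phi)(a,b)=\sum_{k=0}^d\frac1{k!}\binom{d+1}{k+1}\sum_i\gamma_{ik}(a,b)\,p_{ik}(\partial_a)\phi(a,b_{ik}).\]
By \eqref{fraction} we have $\Delta^\vee(g_b/f_a)=\Delta^t(g_b/f_a)$. Therefore
\begin{equation}\label{dual}
\Delta^\vee\phi_\ell=\phi_{\ell\circ\Delta^t}.
\end{equation}
In particular, the action of $\Delta^\vee$ on solutions does not depend on the choices made.

\begin{prop}\label{killed}
If $\Delta\in\fm$, then $\Delta^\vee$ kills the image of \eqref{chain}.
\end{prop}

The operator $\Delta$ need not be tangent to the $B$-stable divisors, so this does not follow directly from Stokes' theorem. We use a construction from \cite{Kas}.

\begin{proof}
Since $X-X_Q\subset X-X_B$, we may assume that $Q=B$. Let $X'\to X$ be a $G$-equivariant resolution which is an isomorphism over $X_G$, and choose $\tilde X$ so that $\pi$ factors through $\pi':\tilde X\to X'$.

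For an invariant valuation $v$ we have $v(\Delta\psi)\ge v(\psi)$ for all $\psi\in\C[\hat O]$, because $\Delta$ preserves every $\hat G$-submodule. By \eqref{fraction} the inequality holds for all rational $\psi$. So $\Delta$ has no pole along the boundary divisors, and it extends to the $\Gm$-bundle over $X'$.

We pass to left modules on $X'$. The construction in Proposition \ref{split} gives a map $\cD_{X'}\to j'_!\cO$, where $j':X_B\to X'$. Let $u_0$ be the image of $1$. By \eqref{dual} and the description of $\sH_a(\epsilon)$, it suffices to show that $\Delta u_0=0$.

Work over the open set where a linear form $z$ is nonzero, and put $\psi=h/z^{\deg h}$. Expand $\Delta$ in powers of $z\partial_z$. The identity $\Delta h^s=c_\Delta(\rho+s\mu)h^s$ then becomes
\[\delta(s)\psi^s=0,\qquad\text{with }\delta(s)\in\cD_{X'}[s]\text{ and }\delta(0)=\Delta.\]
Put $\tilde N=\cD_{\tilde X}[s]\psi^s$ and $N=\mathcal H^0\pi'_+\tilde N$. The map $\cD_{\tilde X}\to\tilde N$ with $1\mapsto\psi^s$ induces a map $\cD_{X'}\to N$. Let $u\in N$ be the image of $1$. On $\tilde X$ the function $\psi$ is locally a monomial with zero set $E$. Hence $\tilde N/s\tilde N$ is the quotient of $\cD_{\tilde X}$ by the left ideal generated by the logarithmic vector fields, which is $\tilde j_!\cO$. Since $j'$ is affine, $\mathcal H^{-1}j'_!\cO=0$, and we get an exact sequence
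\[0\to N\xrightarrow{\ s\ }N\to j'_!\cO,\qquad u\mapsto u_0.\]
After tensoring with $\C(s)$, both $\tilde N$ and $N$ become the direct image of $\cO_{X_B}(s)\psi^s$, and $u$ becomes $\psi^s$. So $\delta(s)u$ is killed by a nonzero polynomial in $s$. As $s$ is injective on $N$, we may take this polynomial to have constant term $1$. Then $\delta(s)u\in sN$, and $\Delta u_0=0$.
\end{proof}

\section{Chain integral solutions on spherical varieties}\label{spherical}

The algebra $\cZ$ acts on $\cF_\cD$ by transposes. This action commutes with $\fb$, so it descends to $M_B$ and to $K_B$. The key statement is the following.

\begin{prop}\label{key}
We have $K_B=\fm K_B$.
\end{prop}

We deduce it from two lemmas. The first concerns the $G$-stable boundary. Central elements of the enveloping algebra are used in a similar way in \cite{AG}, following Shalika, to exclude distributions with small support. For the role of invariant operators on $\cD$-affine spherical varieties see \cite{LW}.

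\begin{lem}\label{boundary}
Let $I$ be the ideal sheaf of $X-X_G$. For every $k$ there is $\Delta\in1+\fm$ with $\Delta^t\cF\subset I^k\cF$.
\end{lem}

\begin{proof}
We first show that, for every invariant valuation $v$,
\begin{equation}\label{positive}
v(w\rho-\rho)\ge0\qquad(w\in\sW_X).
\end{equation}
Choose a $\sW$-invariant inner product, and let $\bar\rho$ be the orthogonal projection of $\rho$ to $\Lambda\otimes\mathbb R$. Then $\rho-\bar\rho$ is the point of $\rho+\Lambda\otimes\mathbb R$ nearest to the origin, so $\sW_X$ fixes it. For $\sigma\in\Sigma$ we have $(\bar\rho,\sigma)=(\rho,\sigma)>0$. Thus $\bar\rho$ is dominant for $\sW_X$, and $\rho-w\rho=\bar\rho-w\bar\rho$ is a nonnegative combination of $\Sigma$. Now (K3) gives \eqref{positive}.

Let $\pi:\tilde X\to X$ and $E=\sum E_i$ be as in \S\ref{map}, for the group $G$. By homogeneity $\cF$ agrees with $\omega_X$ on $X_G$, so $I^k\cF$ contains $I^{k'}\omega_X$ for some $k'$. The Artin--Rees lemma for proper maps then gives an $m$ such that
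\[\pi_*\omega_{\tilde X}(-mE)\subset I^k\cF.\]
Let $v_i$ be the valuation of the preimage of $E_i$ in the $\Gm$-bundle over $\tilde X$. By (K1) there is $\Delta\in\cZ$ with
\[c_\Delta(x)=\prod_i\ \prod_{l=1}^m\ \prod_{w\in\sW_X}\big(l+v_i(wx-\rho)\big).\]
By \eqref{positive} we have $c_\Delta(\rho)>0$.

Consider a simple summand of $F$, with highest weight vector $h_\nu\omega_B$. All its nonzero elements vanish to order $v_i(\nu)-1\ge0$ along $E_i$. If $v_i(\nu)\le m$ for some $i$, then the factor with $w=1$ and $l=v_i(\nu)$ vanishes at $x=\rho-\nu$. By \eqref{eigen}, $\Delta^t$ then kills the summand. So all elements of $\Delta^tF$ vanish to order at least $m$ along $E$. By \eqref{fraction}, $\Delta^t\cF\subset\pi_*\omega_{\tilde X}(-mE)$. The operator $\Delta/c_\Delta(\rho)$ has the required properties.
\end{proof}

The second lemma concerns the $B$-stable divisors in the open orbit. It is an analogue, for arbitrary spherical subgroups, of Kostant's cyclicity theorem for the spherical principal series \cite{Kos}, at the parameter of the trivial representation. In this lemma $\cD=\cD_{\hat O}$, and $\cD$-modules are left modules. Let $\fz_+$ be the annihilator of the trivial module in the center $\fz$ of $U\hat\fg$. Recall that $\fz_+\subset(U\hat\fg)\hat\fb$.

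\begin{lem}\label{colors}
The module $\cD/(\cD\hat\fb+\cD\fm)$ has no nonzero quotient supported on $\{h=0\}$.
\end{lem}

\begin{proof}
We may multiply $h$ by any semi-invariant in $R$, and the weights of these generate $\Lambda$. So the possible weights $\mu$ of $h$ are Zariski dense in $\fa^*$. By (K1), $\Psi(d\log h)$ is the class $[\mu]$ of $\mu$. We choose $\mu$ with the following two properties:
\begin{enumerate}
\item[(a)] the fiber $\Psi^{-1}[\mu]$ is irreducible;
\item[(b)] if $\mu$ vanishes on one of the finitely many isotropy algebras $\hat\ft_y$, $y\in V$, then all of $\fa^*$ vanishes on it.
\end{enumerate}
Let $\cM$ be the quotient of $\cD[s]$ by the left ideal generated by
\[\xi-s\mu(\xi)\quad(\xi\in\hat\fb),\qquad\Delta-c_\Delta(\rho+s\mu)\quad(\Delta\in\cZ).\]
The module in the statement is $\cM/s\cM$. There is a surjection $\cM\to\cD[s]h^s$. Its kernel $\cT$ is supported on $\{h=0\}$, because $\hat\fb$ spans the tangent bundle elsewhere. We shall prove that $\cT=s\cT$.

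\emph{Step 1: if $\zeta\in\Psi^{-1}[\mu]$ and $\Phi(\zeta)|_{\hat\fb}=\mu$, then $h\ne0$ at the base point of $\zeta$.}
By (K2) and (K4), the fiber $\Psi^{-1}[\mu]$ has dimension $2(n+1)-r=2\dim P^u+r$. Suppose first that $\zeta$ lies in this fiber, over a point $y$, and that $\Phi(\zeta)=\mu$. Then $\mu$ vanishes on $\hat\ft_y$, so $\dim\hat Ty\ge r$ by (b). Hence
\[\dim\hat G\zeta=\dim\hat G/\hat L+\dim\hat L\zeta\ge2\dim P^u+r.\]
By (a), the orbit $\hat G\zeta$ is dense in the fiber. This applies to $\zeta_0=d\log h(x)$ for $x\in\hat S\cap\hat O$. Therefore $\Phi$ maps the whole fiber into the closed coadjoint orbit $\hat G\mu$.

Now assume only that $\Phi(\zeta)|_{\hat\fb}=\mu$. Then $\Phi(\zeta)$ is a semisimple element of $\mu+\hat\fb^\perp$, so after moving $\zeta$ by $B$ we have $\Phi(\zeta)=\mu$. Both $\zeta$ and $\zeta_0$ lie in the dense orbit, so $\zeta=g\zeta_0$. The element $g$ fixes $\mu$, hence lies in $\hat L$, which preserves $\{h\ne0\}$.

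\emph{Step 2: $\cT$ is killed by a nonzero polynomial in $s$.}
Filter $\cD[s]$ by order, giving $s$ degree one, and give $\cM$ and $\cT$ the induced filtrations. At a point $(\zeta,s)$ of the support of $\gr\cM$ we have $\Phi(\zeta)|_{\hat\fb}=s\mu$ and $\Psi(\zeta)=[s\mu]$. On the support of $\gr\cT$ we also have $h=0$. Step 1, applied to $\zeta/s$, forces $s=0$ there. So $\gr\cT$ is coherent over $\gr\cD$, and is supported on the conormal bundles of the finitely many $\hat B$-orbits. Thus $\cT$ is a holonomic $\cD$-module, and its endomorphism $s$ has a minimal polynomial.

\emph{Step 3: $s$ is injective on $\cM$.}
Fix $x\in\hat O$, and let $\cP$ be the fiber of the left $\cO$-module $\cD$ at $x$. It has commuting right actions of $U\hat\fg$ and $\cZ$, and it is cyclic over $U\hat\fg$. By (K2) and homogeneity, the graded module $\gr\cP=\C[T_x^*\hat O]$ is flat, hence free, over $\gr\cZ$. So $\cP$ is free over $\cZ$.

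Let $\cZ$ and $\fz$ act on $\C[s]$ through their eigenvalues on $h^s$. Put $\cP_s=\cP\otimes_\cZ\C[s]$, $\cU_s=U\hat\fg\otimes_\fz\C[s]$ and $\cU_0=U\hat\fg/(\fz_+)$. We have an exact sequence of right $\cU_s$-modules
\[0\to\mathcal R\to\cU_s\to\cP_s\to0.\]
It remains exact modulo $s$, because $\cP_s$ is free over $\C[s]$.

For a right $\cU_s$-module $N$, let $\Loc N$ be the quotient of $\cO_{\hat G}\otimes N$ by the images of the operators $\mathrm{Ad}(g^{-1})\xi-s\mu(\xi)$, where $\xi\in\hat\fb$ and $g$ is the variable in $\hat G$. This functor is right exact and commutes with reduction modulo $s$. It has three further properties.
\begin{itemize}
\item $\Loc\cP_s$ is the pullback of the $\cO$-module $\cM$ under the faithfully flat map $g\mapsto gx$.
\item $\Loc\cU_s$ is isomorphic to the tensor product of $\cO_{\hat G}$ with the Verma module over $\C[s]$ of highest weight $s\mu$. So $s$ is injective on it.
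\item On $\cU_0$-modules, $\Loc$ is Beilinson--Bernstein localization on $G/B$, pulled back by $g\mapsto g^{-1}B$. So it is exact and faithful there \cite{BB}.
\end{itemize}
By the third property, $\alpha:\Loc\mathcal R\to\Loc\cU_s$ is injective modulo $s$. Suppose that $su=\alpha(u')$. Then $u'=su''$ for some $u''$, and the second property gives $u=\alpha(u'')$. So $s$ is injective on $\operatorname{coker}\alpha=\Loc\cP_s$, and therefore on $\cM$.

\emph{Conclusion.}
By Steps 2 and 3, $\cT$ is killed by a polynomial with nonzero constant term. Hence $\cT=s\cT$, and
\[\cM/s\cM=\cD[s]h^s/s\cD[s]h^s.\]
Let $\beta(s)$ be the Bernstein--Sato polynomial of $h$. For every $k$ we have
\[\beta(s)\beta(s+1)\cdots\beta(s+k-1)\,h^s\in\cD[s]h^{s+k}.\]
The roots of $\beta$ are negative \cite{Kas}. So $\cM/s\cM$ is generated by $h^k$ times its generator, for every $k$. In a quotient supported on $\{h=0\}$ this element vanishes for large $k$, and the quotient is zero.
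\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $N=K_B/\fm K_B$. Along $X_G$, the module $M_B/\fm M_B$ corresponds, by Kashiwara's equivalence and change of sides, to $\cD_{X_G}/(\cD_{X_G}\fb+\cD_{X_G}\fm)$. The pullback of the latter to $\hat O$ is the module of Lemma \ref{colors}. So $N$ is supported on $X-X_G$. The image of the coherent sheaf $\cF$ in $N$ is then killed by some $I^k$. Thus the surjection $\cF_\cD\to N$ kills both $(I^k\cF)\otimes\cD_\bP$ and $\fm\cF_\cD$. Take $\Delta$ as in Lemma \ref{boundary}. The identity $1=\Delta+(1-\Delta)$ shows that these two submodules span $\cF_\cD$. Hence $N=0$.
\end{proof}

Call $\Delta\in\cZ$ \emph{separating} if the zero set of $c_\Delta$ in $\Xi=\sW\rho\cap(\rho+\fa^*)$ is $\sW_X\rho$. Separating operators exist, since invariant polynomials separate the orbits of a finite group. We can now prove the main result.

\begin{thm}[Chain integral solutions]\label{main}
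Let $X$, $W^\vee$ and $Q\supset B$ be as in \S\ref{intro}, and let $\Delta$ be separating. For every $a\in V^\vee$, the chain integral map is an isomorphism
\[H_n(U_a,U_a\cap(\cup D))\ \xrightarrow{\ \sim\ }\ \{\phi\in\Sol_a(\tau^Q):\Delta^\vee\phi=0\}.\]
\end{thm}

\begin{proof}
By Propositions \ref{split} and \ref{killed}, the map is injective and takes values in the right side. It remains to bound the dimension of the right side.

Since $\fz_+\subset(U\hat\fg)\hat\fb$ and $\fg$ preserves $\cF$, the image of $\fz_+$ in $\cZ$ kills $M_B$. By (K1) and the classical Harish-Chandra isomorphism, the maximal ideals of $\cZ$ containing this image correspond to the points of $\Xi/\sW_X$. So $\fm$ is the only maximal ideal containing both $\fz_+$ and $\Delta$, and it acts nilpotently on $K_B/\Delta K_B$. Proposition \ref{key} now gives
\begin{equation}\label{one}
K_B=\Delta K_B.
\end{equation}

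Let $\bar M$ be the quotient of $M_Q$ by the image of $\Delta^t\cF_\cD$. The cokernel of $J_Q\to\bar M$ is a quotient of $M_B/\Delta M_B$ supported on $X-X_Q\subset X-X_B$. It vanishes by \eqref{one}. Therefore
\[\dim\sH_a(\bar M)\le\dim\sH_a(J_Q)=\dim H_n(U_a,U_a\cap(\cup D)).\]
By Lemma \ref{formal} and \eqref{dual}, the dual of $\sH_a(\bar M)$ is the space of formal solutions of $\tau^Q$ killed by $\Delta^\vee$. This gives the bound.
\end{proof}

\begin{rmk}
On a smooth toric variety, \cite[Theorem 4.1]{HLYZ} identifies the solutions for a group containing the torus with a quotient of the relative homology group. Theorem \ref{main} shows that no quotient is needed.
\end{rmk}

\section{When the Capelli equation can be dropped}\label{drop}

For $k\ge1$, replace $V^\vee$ and $W^\vee$ by $R_k$ and $F_k$. This gives the system $\tau^Q_k$ of the $k$-th Veronese embedding, which has the same sheaf $\cF$. We say that \emph{chain integrals suffice for $Q$} if the chain integral map to $\Sol_a(\tau^Q_k)$ is bijective for all $k$ and all $a$.

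\begin{lem}\label{visible}
Chain integrals suffice for $Q$ if and only if $K_Q=0$. If they do not suffice, then for every large $k$ surjectivity fails at some $a$.
\end{lem}

\begin{proof}
The arguments of \S\ref{map} apply with $U$ the complement of a hypersurface of degree $k$. They show that the cokernel of the chain integral map is dual to $\sH_U(K_Q)$.

Suppose that $K_Q\ne0$. Choose a form $f$ such that, on $\{f\ne0\}$, the module $K_Q$ is the direct image of a nonzero connection on a smooth closed subvariety $Y$, say of dimension $d$. Pick $y\in Y$ and linear forms $z_0,\dots,z_d$ with $z_0(y)\neq0$, such that $z_1/z_0,\dots,z_d/z_0$ are coordinates on $Y$ centered at $y$. Let $U=\{fz_0^mz_1\cdots z_d\ne0\}$, with $m\ge1$ arbitrary. Then $\sH_U(K_Q)$ is the top de Rham cohomology of the connection on $Y\cap U$. The iterated residue at $y$, taken against a local horizontal section of the dual connection, is a nonzero functional on it.
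\end{proof}

To state the criterion for $G$ we need a slice to each orbit. Let $Y\ne X_G$ be a $G$-orbit. Choose a semi-invariant form on $V$ whose nonvanishing locus in $\bar Y$ is the open $B$-orbit. Let $P=P^uL$ and $\hat S$ be attached to it by (K4), and let $S$ be the image of $\hat S$ in $\bP$. The affine variety $X\cap S$ has a dense $L$-orbit, so the torus $Y\cap S$ is its only closed orbit.

Pick $y\in Y\cap S$, and let $L_Y$ be the identity component of its stabilizer in $L$. This is a reductive group. Lift a basis of the characters of the torus $Y\cap S$ to $L$-semi-invariant functions $u_i$ on $S$ with $u_i(y)=1$. They have no zeros on $X\cap S$. Put
\[S_1=\{u_i=1\text{ for all }i\},\qquad Z_Y=X\cap S_1.\]
Then $L_Y$ has finitely many orbits in $Z_Y$, and $y$ is the only closed one. Choose a central subtorus $T_1\subset L$ that maps isogenously onto $Y\cap S$. The action map
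\[e:P^uT_1\times S_1\to\bP\]
is \'etale, and $e^*\cF=\omega_{P^uT_1}\boxtimes\cF_Y$ for a sheaf $\cF_Y$ of top forms on $Z_Y$. Let $F_Y$ be its module of global sections. For $\xi\in\fg$, let $\bar\xi$ be the component of $\xi|_{S_1}$ tangent to $S_1$ in this product decomposition. We obtain a map of finite-dimensional vector spaces
\begin{equation}\label{test}
(\fg\otimes F_Y)^{L_Y}\longrightarrow F_Y^{L_Y},\qquad\sum\xi_i\otimes\eta_i\longmapsto\sum\Lie_{\bar\xi_i}\eta_i.
\end{equation}

\begin{thm}\label{criterion}\hfill
\begin{enumerate}
\item Chain integrals suffice for $B$ if and only if $\sW\rho\cap(\rho+\fa^*)=\sW_X\rho$. In that case they suffice for every $Q\supset B$.
\item Chain integrals suffice for $G$ if and only if \eqref{test} is surjective for every $G$-orbit $Y\ne X_G$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $\Xi=\sW_X\rho$, then $\Delta=0$ is separating, and $K_B=0$ by \eqref{one}. Each $K_Q$ is a quotient of $K_B$, so it vanishes too.

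Otherwise there is a maximal ideal $\fm'\ne\fm$ of $\cZ$ containing the image of $\fz_+$. We use Step 3 of the proof of Lemma \ref{colors}. Since $\cP$ is free over $\cZ$, the $\cU_0$-module $\cP/\cP\fm'$ is nonzero, and so is its localization. This says that $\cD_{\hat O}/(\cD_{\hat O}\hat\fb+\cD_{\hat O}\fm')\ne0$, and hence $M_B/\fm'M_B\ne0$. Along $X_B$ the algebra $\cZ$ acts on $M_B$ through $\cZ/\fm$. So this quotient is supported on $X-X_B$, and $K_B\ne0$.

(2) For a top form $\eta$ and a function $\psi$ we have $\Lie_{\psi\xi}\eta=\Lie_\xi(\psi\eta)$. So all vector fields in the $\cO$-span of $\fg$ preserve $\cF$, and $M_G$ depends only on this span. On $P^uT_1\times S_1$ the span is invariant under translation in the first factor, and it contains the tangent sheaf of that factor. It is therefore generated by this tangent sheaf and the fields $\bar\xi$. It follows that \eqref{test} is well defined, and that
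\[e^*M_G=\omega_{P^uT_1}\boxtimes M_Y,\qquad M_Y=(\cF_Y\otimes\cD_{S_1})\Big/\sum_{\xi\in\fg}\Lie_{\bar\xi}(\cF_Y\otimes\cD_{S_1}).\]

Let $\delta_y$ be the simple $\cD_{S_1}$-module supported at $y$. If $M_Y$ maps onto $\delta_y$, then $K_G\ne0$. Indeed $M_G\simeq J_G\oplus K_G$, and $e^*J_G$ has no nonzero quotient supported on the boundary. Conversely, suppose that $K_G\ne0$, and take $Y$ open in its support. Then $e^*K_G$ is the pullback of a quotient of $M_Y$ whose support has $y$ as an isolated point. So $M_Y$ maps onto $\delta_y$.

By Matlis duality, a map $M_Y\to\delta_y$ is a functional on $F_Y$ that vanishes on all $\Lie_{\bar\xi}F_Y$ and on $I_y^kF_Y$ for some $k$, where $I_y$ is the ideal of $y$. The first condition makes the functional $L_Y$-invariant. So it amounts to a functional on the cokernel of \eqref{test}.

The second condition is then automatic. The submodule $\bigcap_kI_y^kF_Y$ is $L_Y$-stable, and its support misses $y$ by Krull's theorem, so it is zero. The finite-dimensional spaces $(I_y^kF_Y)^{L_Y}$ therefore vanish for large $k$. Thus $M_Y$ maps onto $\delta_y$ if and only if \eqref{test} is not surjective. Lemma \ref{visible} completes the proof.
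\end{proof}

\begin{rmk}\hfill
\begin{itemize}
\item The condition in (1) depends only on the open orbit. It holds whenever the valuation cone is the image of the antidominant chamber, as for symmetric varieties. To see this, take $x\in\Xi$, and move it by $\sW_X$ so that $(x,\sigma)\ge0$ for all $\sigma\in\Sigma$. Since $\rho-x$ is a sum of positive roots, the hypothesis puts it in the cone spanned by $\Sigma$. Now $(\rho-x,\rho+x)=0$ forces $x=\rho$.

\item The condition in (2) holds for every normal toroidal $X$, whatever its open orbit. In that case $Z_Y$ is a toric variety of positive dimension with a fixed point, and $L_Y$ acts through its torus. An invariant top form has poles on a resolution, so $F_Y^{L_Y}=0$.
\end{itemize}
\end{rmk}

\section{Concluding remarks}\label{remarks}

The simplest failure of surjectivity is $G=\mathrm{SL}_2$ acting on $\bP^2\supset\C^2$. Evaluation of $\Omega/f_a$ at the fixed point is a solution that is not a chain integral. Here $\Delta$ can be taken to be the Euler field of $\C^2$, so the Capelli equation merely enlarges the group. One might hope that \eqref{chain} is bijective for a Fano variety once all infinitesimal automorphisms are used. The next example shows that this is false for Gorenstein Fano varieties.

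\begin{prop}
There is an anticanonically embedded spherical Gorenstein Fano variety $X$ of dimension $6$ such that, for $Q=\Aut^0X$ and general $a$, the cokernel of \eqref{chain} has dimension at least $21$.
\end{prop}

\begin{proof}
Take $G/H=\mathrm{SO}_5/\mathrm{GL}_2$, with simple roots $(1,-1)$ and $(0,1)$. Its weight lattice is $\mathbb Z^2$, and its spherical roots are $(1,0)$ and $(0,1)$. So the valuation cone is the negative quadrant. There are three colors, with vectors $(1,-1)$, $(0,1)$, $(0,1)$ and anticanonical multiplicities $2,1,1$. The triangle with vertices
\[(\tfrac12,-\tfrac12),\qquad(0,1),\qquad(-1,-2)\]
has as its dual the lattice triangle with vertices $(-1,1)$, $(3,-1)$, $(-3,-1)$. By the classification in \cite{GH}, it defines a Gorenstein Fano embedding $X$ of $G/H$.

The moment polytope of $\omega_X^{-1}$ is the dual triangle translated by $2\rho=(3,1)$. Its vertices are $(2,2)$, $(6,0)$ and $(0,0)$. Lattice polygons are normal, so the anticanonical ring is generated in degree one, and $\omega_X^{-1}$ is very ample. The vertex $(2,2)$ is four times the highest weight of the spin representation. It corresponds to a closed orbit $Y\simeq\bP^3$ on which $\omega_X^{-1}$ restricts to $\cO(4)$. Hence there is a surjection
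\[\omega_X\to\omega_Y,\]
which is unique up to a scalar.

The colored cone of $Y$ is spanned by $(1,-1)$ and $(-1,-2)$, which generate a sublattice of index $3$. So $X$ is not locally factorial along $Y$. The other orbits with $Y$ in their closure have codimension at most one. Thus $Y$ is a component of the singular locus, and $Q$ preserves it. The group $Q$ has no nontrivial character. Otherwise a Levi subgroup containing $G$ would have a central torus, whereas $N_G(H)/H$ is finite. So the surjection above is $Q$-equivariant.

It follows that the $\cD$-module direct image of $\omega_Y$ is a quotient of $M_Q$, and hence of $K_Q$. So $\sH_a(K_Q)$ maps onto $H^3(Y-Y_a)$. For general $a$, the surface $Y\cap Y_a$ is a smooth quartic, and this group has dimension $21$. Now apply Proposition \ref{split}.
\end{proof}

The extra solutions just found are the periods of the quartic K3 surfaces $Y\cap Y_a$. In this example $\rho=(\frac32,\frac12)$, and $\sW_X$ is the group of sign changes. So the second order operator with $c_\Delta(x)=x_1^2-\frac94$ is separating. By Theorem \ref{main}, the equation $\Delta^\vee\phi=0$ removes all the extra solutions.

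We leave two questions open. First, when the conditions of Theorem \ref{criterion} fail, we obtain extra solutions in all high Veronese embeddings. For one fixed embedding we know only that they are measured by $\sH_a(K_Q)$. In particular, we do not know whether there is a \emph{smooth} spherical Fano example with $Q=\Aut^0X$. Second, the extra solutions in the two examples above are integrals over cycles in smaller orbits, as in the unipotent example of \cite[\S4]{HLYZ}. We have not found a topological description of all the extra solutions in general.

\begin{thebibliography}{99}

\bibitem{AG} A. Aizenbud and D. Gourevitch, \emph{Vanishing of certain equivariant distributions on spherical spaces}, arXiv:1311.6111.

\bibitem{BB} A. Beilinson and J. Bernstein, \emph{Localisation de $\fg$-modules}, C. R. Acad. Sci. Paris 292 (1981), 15--18.

\bibitem{BHLSY} S. Bloch, A. Huang, B.H. Lian, V. Srinivas and S.-T. Yau, \emph{On the holonomic rank problem}, J. Diff. Geom. 97 (2014), 11--35.

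\bibitem{Bri} M. Brion, \emph{Vers une g\'en\'eralisation des espaces sym\'etriques}, J. Algebra 134 (1990), 115--143.

\bibitem{GH} G. Gagliardi and J. Hofscheier, \emph{Gorenstein spherical Fano varieties}, Geom. Dedicata 178 (2015), 111--133. arXiv:1303.2994.

\bibitem{GRSSW} P. G\"orlach, T. Reichelt, C. Sevenheck, A. Steiner and U. Walther, \emph{Tautological systems, homogeneous spaces and the holonomic rank problem}, arXiv:2211.05356.

\bibitem{GRSW} P. G\"orlach, T. Reichelt, C. Sevenheck and U. Walther, \emph{Tautological systems and local cohomology}, arXiv:2607.14602.

\bibitem{Hot} R. Hotta, \emph{Equivariant $D$-modules}, arXiv:math/9805021.

\bibitem{HLYZ} A. Huang, B.H. Lian, S.-T. Yau and X. Zhu, \emph{Chain integral solutions to tautological systems}, arXiv:1508.00406.

\bibitem{HLZ} A. Huang, B.H. Lian and X. Zhu, \emph{Period integrals and the Riemann--Hilbert correspondence}, arXiv:1303.2560.

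\bibitem{Kas} M. Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. 38 (1976), 33--53.

\bibitem{KK} M. Kashiwara and T. Kawai, \emph{On holonomic systems of microdifferential equations III}, Publ. RIMS 17 (1981), 813--979.

\bibitem{Kn1} F. Knop, \emph{Weylgruppe und Momentabbildung}, Invent. Math. 99 (1990), 1--23.

\bibitem{Kn2} F. Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. 116 (1994), 309--328.

\bibitem{Kn3} F. Knop, \emph{A Harish-Chandra homomorphism for reductive group actions}, Ann. of Math. 140 (1994), 253--288.

\bibitem{Kos} B. Kostant, \emph{On the existence and irreducibility of certain series of representations}, Bull. Amer. Math. Soc. 75 (1969), 627--642.

\bibitem{LZ1} T.-J. Lee and D. Zhang, \emph{$A$-hypergeometric systems and relative cohomology}, arXiv:1902.01536.

\bibitem{LZ2} T.-J. Lee and D. Zhang, \emph{Twisted GKZ hypergeometric functions and relative cohomology}, arXiv:2302.08430.

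\bibitem{LSY} B.H. Lian, R. Song and S.-T. Yau, \emph{Period integrals and tautological systems}, J. Eur. Math. Soc. 15 (2013), 1457--1483.

\bibitem{LY} B.H. Lian and S.-T. Yau, \emph{Period integrals of CY and general type complete intersections}, Invent. Math. 191 (2013), 35--89.

\bibitem{LW} A.C. L\H{o}rincz and U. Walther, \emph{On categories of equivariant $D$-modules}, arXiv:1806.02428.

\bibitem{Rei} T. Reichelt, \emph{Laurent polynomials, GKZ-hypergeometric systems and mixed Hodge modules}, Compos. Math. 150 (2014), 911--941.

\bibitem{Sai} M. Saito, \emph{Induced $D$-modules and differential complexes}, Bull. Soc. Math. France 117 (1989), 361--387.

\bibitem{Tim} D.A. Timashev, \emph{Homogeneous Spaces and Equivariant Embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.

\end{thebibliography}
\end{document}
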